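\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{asp}[lem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\GN}{{\Gamma_N}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\sgn}{sgn}

\title{Uniform bounds and time-periodic solutions\\ of the semiconductor equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Kan and Suzuki on the three-dimensional drift-diffusion model with mixed boundary conditions. The first says that the densities eventually lie between two positive constants independent of the solution. The second says that a small time-periodic voltage produces a unique time-periodic solution, which attracts all solutions exponentially. One test function in the Poisson equation bounds the free energy by its dissipation plus a constant, and one iteration then gives the upper and lower bounds together. The argument also removes from both theorems the hypothesis that the Robin coefficient is small.
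\end{abstract}

\begin{description}
\item[{\it Keywords:}] drift-diffusion model; Robin condition; entropy dissipation; time-periodic solution
\item[{\it 2020 Mathematics Subject Classification:}] 35B10; 35B40; 35B45; 82D37
\end{description}

\section{Drift-diffusion model}

We study the long-time behavior of van Roosbroeck's equations \cite{R50} for the electron density $n$, the hole density $p$ and the electric potential $v$ in a device $\Om\subset\R^3$. On an open time interval $I$ that is unbounded above, they read
\begin{subequations}\label{dd}
\begin{equation}
\left\{
\begin{aligned}
&n_t=\nabla\cdot J-R(n,p), && J:=\nabla n-n\nabla v,\\
&p_t=\nabla\cdot K-R(n,p), && K:=\nabla p+p\nabla v,\\
&\ve\Delta v=n-p-D(x).
\end{aligned}
\right.
\end{equation}
Here $\ve>0$ is a constant, $D$ is the doping profile and $R$ is the net recombination rate. On the contacts $\Gamma_D$ and on the remaining boundary $\GN$, with outer normal $\nu$, we require
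\begin{equation}
\left\{
\begin{aligned}
&n=N_b(x),\quad p=P_b(x),\quad v=V_b(t,x) &&\text{on }\Gamma_D,\\
&J\cdot\nu=K\cdot\nu=0,\quad \ve\nabla v\cdot\nu+b(x)v=g(t,x) &&\text{on }\GN.
\end{aligned}
\right.
\end{equation}
\end{subequations}
The coefficient $b\ge0$ is nonzero where the semiconductor meets an oxide.

Convergence to a stationary state was shown by Mock \cite{M75} for an insulated device. Gajewski and Gr\"oger \cite{GG86} solved \eqref{dd} globally in time, and proved convergence when the boundary data are compatible with thermal equilibrium. For other data the free energy can increase, and bounds uniform in time become the main issue. Fang and Ito \cite{FI1,FI2} obtained such bounds and an attractor when $b=g=0$.

The work closest to ours is that of Kan and Suzuki \cite{KS}, which followed their one-dimensional study \cite{KS1}. Assuming that $b$ is small in $L^{q_0}(\GN)$ for some $q_0>2$, they proved uniform bounds for general data. For periodic data near equilibrium they deduced the existence of a globally stable time-periodic solution. States with small nonzero currents have since been studied for a Nernst--Planck fluid by Constantin, Ignatova and Lee \cite{CIL}, and for a two-dimensional three-species model with $b=g=0$ by J\"ungel and Nguyen \cite{JN}. Those results do not include the theorems of \cite{KS}, of which we know no other proof. Our aim is to prove these theorems more simply, and without the smallness of $b$.

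\section{Main theorems}

We keep the setting of \cite{KS}. The norms of $L^q(\Om)$, $L^q(\GN)$ and $H^1(\Om)$ are written $|\cdot|_q$, $|\cdot|_{q,\GN}$ and $\|\cdot\|_1$. The space $H^1_D$ consists of the $H^1(\Om)$ functions vanishing on $\Gamma_D$, and $\langle\cdot,\cdot\rangle$ is the pairing with its dual $(H^1_D)^*$. On functions of time a prime means $d/dt$. We write $x_+=\max\{x,0\}$, and $\chi_A$ is the indicator of $A$.

\begin{asp}\label{asp}
The following are in force throughout, with constants $c_0,C_0,c_R>0$, $\rho>3$ and $r>2$.
\begin{enumerate}
\item[(H1)] $\Om\subset\R^3$ is a bounded Lipschitz domain. Its boundary is partitioned into $\Gamma_D$ and $\GN$, where $\Gamma_D$ has positive measure.
\item[(H2)] $R(n,p)=c_R(np-1)/(n+p+2)$.
\item[(H3)] $V_b\in W^{1,\infty}(\R;W^{1,\rho}(\Om))$ and $g\in W^{1,\infty}(\R;L^r(\GN))$.
\item[(H4)] $c_0\le N_b,P_b\le C_0$ and $0\le b\le C_0$. For all $t$, the norms $\|N_b\|_1$, $\|P_b\|_1$, $|D|_\infty$, $|V_b(t)|_\infty$, $\|V_b(t)\|_1$ and $|g(t)|_{r,\GN}$ are at most $C_0$.
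\item[(H5)] The following distance from equilibrium is finite:
\[
\delta:=\sup_{t}\Big(|\nabla(\log N_b-V_b)|_\infty^2+|\nabla(\log P_b+V_b)|_\infty^2+\|V_b'\|_{W^{1,\rho}}+|g'|_{r,\GN}\Big)+|\log(N_bP_b)|_\infty .
\]
\end{enumerate}
\end{asp}

By the \emph{data} we mean $c_0,C_0,\Om,\Gamma_D,\rho,r,\ve$ and $c_R$. The positive constants $c$ and $C$ may change from line to line and depend only on the data. Further dependence is shown by a subscript. We put
\[
a(f,\phi):=\ve\int_\Om\nabla f\cdot\nabla\phi\,dx+\int_\GN bf\phi\,dS .
\]

\begin{defn}\label{def}
A \emph{solution} of \eqref{dd} is a triple $(n,p,v)$ with $n,p\ge0$ and $v-V_b\in C(I;H^1_D)$ that has two further properties. First, for every bounded interval $I_0\subset I$,
\[
n-N_b,\ p-P_b\in L^2(I_0;H^1_D)\cap L^\infty(I_0\times\Om),\qquad n',p'\in L^2(I_0;(H^1_D)^*).
\]
Second, for a.e.\ $t$ and all $\phi\in H^1_D$,
\begin{gather}
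\langle n',\phi\rangle=-\int_\Om(J\cdot\nabla\phi+R\phi)\,dx,\qquad
\langle p',\phi\rangle=-\int_\Om(K\cdot\nabla\phi+R\phi)\,dx,\label{wnp}\\
a(v,\phi)+\int_\Om(n-p)\phi\,dx=\int_\Om D\phi\,dx+\int_\GN g\phi\,dS.\label{wv}
\end{gather}
A solution is \emph{time-periodic} if $I=\R$ and it has some positive period in $t$.
\end{defn}

\begin{thm}\label{thm1}
There is a constant $\hat C$, determined by the data and $\max\{\delta,1\}$, such that for every solution of \eqref{dd},
\[
\limsup_{t\to\infty}\big(|n(t)|_\infty+|p(t)|_\infty+|1/n(t)|_\infty+|1/p(t)|_\infty\big)\le\hat C .
\]
\end{thm}

\begin{thm}\label{thm2}
There are $\delta_0,c>0$, determined by the data, with the following property. If $V_b$ and $g$ have period $T_*>0$ in $t$ and $\delta<\delta_0$, then \eqref{dd} has exactly one time-periodic solution $(n_*,p_*,v_*)$. It has period $T_*$, and every solution satisfies
\begin{equation}\label{conv}
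\limsup_{t\to\infty}e^{ct}\big(|(n-n_*)(t)|_2+|(p-p_*)(t)|_2+\|(v-v_*)(t)\|_1\big)<\infty .
\end{equation}
\end{thm}

\begin{rem}
These are Theorems 2.3 and 2.4 of \cite{KS} with the hypothesis $|b|_{q_0,\GN}<\hat\theta$ deleted. In particular, the oxide may cover all of $\GN$.
\end{rem}

The obstacle to Theorem \ref{thm1} is the term $\int_\GN bv\phi\,dS$ in \eqref{wv}, which has no sign when $\phi$ is a function of the densities. In \cite{KS} it is handled by the smallness of $b$, an elliptic estimate with $L^1$ data, separate arguments for large and small mass at high density, and a continuation in time that joins the two cases.

Our new step, Proposition \ref{key}, replaces all of this. Let $w=v-V_b$, and let $y$ be a truncation of the charge $n-p$. We test \eqref{wv} with $w+\lambda y$, cut off so that it never has the sign opposite to $w$. The Robin term then has a good sign, and for large $\lambda$ the charge term is harmless. The cut-off loses control of $\nabla v$ only where $|n-p|$ is large, and adding a logarithm of the charge to the test function restores it there. A related logarithmic test function occurs in \cite[Lemma 4.5]{KS}, and estimating free energy by dissipation is a classical strategy in the equilibrium case \cite{GGH}.

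The second simplification is to bound the densities from above and below in one Moser--Alikakos iteration \cite{M64,A79}. We do this first, so that the energy identity needs no regularization at vacuum. The ingredients of this step are known: the monotonicity of the two-species drift term (see \cite{GG86,KS}), powers of a logarithm for lower bounds \cite{GG89}, and the entropy $-\log n$ as a starting point \cite{JN}. Theorem \ref{thm2} then follows by the relative entropy argument of \cite{KS}, which we only streamline and which we prove in full.

Section \ref{S3} collects standard tools. Theorem \ref{thm1} is proved in Section \ref{S4}. Section \ref{S5} compares two solutions, and Section \ref{S6} deduces Theorem \ref{thm2}.

\section{Preliminaries}\label{S3}

We quote one result about \eqref{dd}, the existence theorem of Gajewski and Gr\"oger, on which \cite{KS} also relies.

\begin{pro}[{\cite[Theorem 1]{GG86}}]\label{exist}
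Let $V_b$ and $g$ be independent of $t$. For nonnegative $n_0,p_0\in L^\infty(\Om)$, there is a solution on $(0,\infty)$ with $(n,p)(t)\to(n_0,p_0)$ in $L^2(\Om)^2$ as $t\downarrow0$.
\end{pro}

It serves only to guarantee, in Section \ref{S6}, that \eqref{dd} has at least one solution. Kan and Suzuki observe that its proof extends to time-dependent $V_b$ and $g$. For completeness, the Appendix derives what we need from the statement above.

We freely use the inequalities $|f|_6+|f|_{4,\GN}\le C\|f\|_1$ on $H^1(\Om)$ and $\|f\|_1\le C|\nabla f|_2$ on $H^1_D$. In $W^{1,1}$, the trace and Poincar\'e inequalities give
\begin{equation}\label{W11}
|f|_1+|f|_{1,\GN}\le C|\nabla f|_1\qquad\text{if } f\in W^{1,1}(\Om),\ f=0\text{ on }\Gamma_D .
\end{equation}
Let $q\in[4/3,2)$ be the exponent conjugate to $\min\{r,4\}$. The following facts are standard, and their proofs are recalled in the Appendix.

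\begin{lem}\label{std}
\begin{enumerate}
\item[(i)] There is $\beta=\beta(r)>1$ such that for all $f\in H^1_D$ and $\Lambda>0$,
\[
\Lambda\big(|f|_2^2+|f|_{2q,\GN}^2\big)\le|\nabla f|_2^2+C\Lambda^\beta|f|_1^2 .
\]
\item[(ii)] If $\eta\in H^1_D$ and $a(\eta,\phi)=\int_\Om Q\phi\,dx$ for all $\phi\in H^1_D$, then $|\eta|_\infty\le C|Q|_2$.
\item[(iii)] Let each component of $u=(u_1,\dots,u_m)$ be $N_b$, $P_b$ or a density of a solution. Suppose that $\nabla\Phi$ is Lipschitz on a box containing the range of $u$, and that $\partial_i\Phi(u)=0$ on $\Gamma_D$ for all $i$. Then $\int_\Om\Phi(u)\,dx$ is locally absolutely continuous in $t$, with derivative $\sum_i\langle u_i',\partial_i\Phi(u)\rangle$.
\end{enumerate}
\end{lem}

From now on we write
\[
s:=n+p,\qquad z:=n-p,\qquad w:=v-V_b,\qquad M:=\max\{C_0,1/c_0\}\ge1 .
\]
Thus $N_b$ and $P_b$ take values in $[1/M,M]$. The densities belong to $C(I;L^2(\Om))$, so \eqref{wv} holds at every time. It is equivalent to
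\begin{equation}\label{ww}
a(w,\phi)=\langle F,\phi\rangle-\int_\Om z\phi\,dx,\qquad
\langle F,\phi\rangle:=\int_\Om D\phi\,dx+\int_\GN g\phi\,dS-a(V_b,\phi).
\end{equation}
The norms of $F$ and $F'$ in $(H^1_D)^*$ are at most $C$ and $C\delta$, respectively. Since $a$ is an equivalent scalar product on $H^1_D$, it follows that $w\in H^1_{\rm loc}(I;H^1_D)$ and
\begin{equation}\label{wprime}
\|w\|_1\le C(1+|z|_2),\qquad \tfrac12a(w,w)'=\langle F'-z',w\rangle .
\end{equation}
Finally, (H2) implies
\begin{equation}\label{Rb}
-c_R\le R(n,p)\le c_R\min\{n,p\}.
\end{equation}

\section{Upper and lower bounds of solutions}\label{S4}

Fix a solution $(n,p,v)$. With $h(x|y):=x\log(x/y)-x+y\ge0$, its free energy and dissipation are
\begin{gather*}
E:=\int_\Om\big(h(n|N_b)+h(p|P_b)\big)\,dx+\frac12a(w,w),\\
\cD:=\int_\Om\big(\omega+R\log(np)\big)\,dx,\qquad\text{where }\ \omega:=\frac{|J|^2}{n}+\frac{|K|^2}{p}.
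\end{gather*}
Note that $R\log(np)\ge0$. Since $h(x|y)\ge x-(e-1)y$, we have
\begin{equation}\label{massE}
|s|_1+\|v\|_1+\|w\|_1\le C(1+E).
\end{equation}
Theorem \ref{thm1} rests on three propositions, proved in Subsections \ref{S41}--\ref{S43}.

\begin{pro}\label{moser}
Let $0<d\le1$, and suppose that $|s|_1+\|v\|_1\le L$ on $[t_0-d,t_0]\subset I$. Then
\[
|\log n(t_0)|_\infty+|\log p(t_0)|_\infty\le C_L\,d^{-2\beta}.
\]
In particular, $n$ and $p$ are bounded away from zero on compact subintervals of $I$.
\end{pro}

\begin{pro}\label{energy}
The function $E$ is locally absolutely continuous, and
\begin{equation}\label{Eineq}
E'+\tfrac12\cD\le C\delta\,(1+|s|_1+\|w\|_1).
\end{equation}
\end{pro}

\begin{pro}\label{key}
For a.e.\ $t\in I$,
\[
S:=\int_\Om s\log(1+s)\,dx+\|w\|_1^2\le C(1+\cD).
\]
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm1}]
The definition of $S$ gives $E\le C(1+S)$ and, by superlinear growth,
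\begin{equation}\label{super}
|s|_1+\|w\|_1\le\mu S+C_\mu\qquad\text{for every }\mu>0 .
\end{equation}
Insert Proposition \ref{key} and \eqref{super} into \eqref{Eineq}, with $\mu$ a small multiple of $1/\max\{\delta,1\}$. The result is $E'+cE\le C_1$, where $C_1$ depends only on the data and $\max\{\delta,1\}$. Hence $\limsup_{t\to\infty}E\le C_1/c$. Now apply \eqref{massE} and Proposition \ref{moser} with $d=1$.
\end{proof}

\subsection{Proof of Proposition \ref{moser}}\label{S41}

Shift time so that the interval is $[0,d]$. Sums in this subsection run over $u\in\{n,p\}$.

\begin{lem}\label{convex}
Let $\Phi\ge0$ be a convex function on $[0,\infty)$ that vanishes on $[1/M,M]$ and has a locally Lipschitz, piecewise $C^1$ derivative. Put $\Theta(x):=\Phi(x)+x|\Phi'(x)|$. Then
\[
\frac{d}{dt}\sum\int_\Om\Phi(u)\,dx+\sum\int_\Om\Phi''(u)|\nabla u|^2dx\le C_L\sum\big(|\Theta(u)|_1+|\Theta(u)|_{q,\GN}\big).
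\]
\end{lem}

\begin{proof}
The function $\Psi(x):=x\Phi'(x)-\Phi(x)$ satisfies $\Psi'=x\Phi''\ge0$ and $|\Psi|\le\Theta$. Put $\phi:=\Psi(n)-\Psi(p)\in H^1_D$. Testing \eqref{wnp} with $\Phi'(n)$ and $\Phi'(p)$ shows that the left-hand side equals
\[
\int_\Om\nabla v\cdot\nabla\phi\,dx-\sum\int_\Om R\,\Phi'(u)\,dx .
\]
As $\Psi$ is nondecreasing, $z\phi\ge0$. Hence \eqref{wv} gives
\[
\ve\int_\Om\nabla v\cdot\nabla\phi\,dx\le\int_\Om D\phi\,dx+\int_\GN(g-bv)\phi\,dS\le C_L\big(|\phi|_1+|\phi|_{q,\GN}\big).
\]
Since $\Phi'(u)>0$ only where $u>1$, \eqref{Rb} gives $-R\,\Phi'(u)\le c_Ru|\Phi'(u)|\le c_R\Theta(u)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moser}]
For $0<\sigma<1/M$ and $\gamma\ge1$, set
\[
W(x):=\Big(\log\frac1{M(x+\sigma)}\Big)_+,\quad U(x):=W(x)+(x-M)_+,\quad Y_\gamma:=1+\sum\int_\Om U(u)^\gamma dx .
\]
The function $U$ is convex, and $x|U'|\le U+M$. No constant below depends on $\sigma$.

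We first bound $Y_1$. The choice $\Phi=W-1+e^{-W}$ is admissible in Lemma \ref{convex}. It satisfies $W-1\le\Phi\le W$, $\Phi''=(W')^2$ and $\Theta\le W+1$. Thus $Z:=\sum\int_\Om\Phi(u)\,dx$ obeys
\[
Z'+\sum|\nabla W(u)|_2^2\le C_L\Big(1+\sum|\nabla W(u)|_2\Big),\qquad Z\le C\sum|\nabla W(u)|_2 .
\]
It follows that $Z'+cZ^2\le C_L$, so $(t^2Z)'\le2tZ-c(tZ)^2+C_L$ is bounded above by a constant $C_L$. Hence $Z\le C_L/t$. Together with $|s|_1\le L$, this gives $Y_1\le C_L/t$.

Next take $\Phi=U^\gamma$ with $\gamma=2,4,8,\dots$, and put $f_u:=U(u)^{\gamma/2}\in H^1_D$. Convexity of $U$ gives $\Phi''(u)|\nabla u|^2\ge2|\nabla f_u|^2$, and we have $\Theta(u)\le C\gamma(1+f_u^2)$. Let $\alpha_\gamma:=\beta(2\gamma-1)$. By Lemmas \ref{convex} and \ref{std}(i),
\[
Y_\gamma'+\frac{\alpha_\gamma}{t}Y_\gamma
\le\frac{C_L\gamma}{t}\Big(1+\sum\big(|f_u|_2^2+|f_u|_{2q,\GN}^2\big)\Big)-2\sum|\nabla f_u|_2^2
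\le C_L\Big(\frac\gamma t\Big)^{\beta}Y_{\gamma/2}^2 .
\]
Since $\alpha_\gamma-\beta=2\alpha_{\gamma/2}$, this says that $(t^{\alpha_\gamma}Y_\gamma)'\le C_L\gamma^\beta(t^{\alpha_{\gamma/2}}Y_{\gamma/2})^2$. For fixed $\sigma$ the function $Y_\gamma$ is bounded, so we may integrate from $t=0$. The numbers $m_\gamma:=\sup_{0<t\le d}t^{\alpha_\gamma}Y_\gamma$ therefore satisfy $m_\gamma\le C_L\gamma^\beta m_{\gamma/2}^2$, and $m_1\le C_L$. By induction,
\[
m_{2^k}^{2^{-k}}\le m_1\prod_{j=1}^k\big(C_L2^{j\beta}\big)^{2^{-j}},
\]
which is bounded independently of $k$. Letting $k\to\infty$ gives $|U(u(d))|_\infty\le C_Ld^{-2\beta}$. The proposition follows as $\sigma\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{energy}}\label{S42}

This is the usual free energy computation, as in \cite{GG86,KS}.

\begin{proof}
By Proposition \ref{moser}, the logarithms of the densities are bounded locally in time. Lemma \ref{std}(iii) and \eqref{wprime} give
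\[
E'=\langle n',\log(n/N_b)-w\rangle+\langle p',\log(p/P_b)+w\rangle+\langle F',w\rangle .
\]
Since $\nabla(\log n-v)=J/n$ and $\nabla(\log p+v)=K/p$, \eqref{wnp} turns this into
\[
E'+\cD=\int_\Om\big\{J\cdot\nabla(\log N_b-V_b)+K\cdot\nabla(\log P_b+V_b)+R\log(N_bP_b)\big\}\,dx+\langle F',w\rangle .
\]
By (H5) and \eqref{Rb}, the integrand is at most $\frac12\omega+C\delta(1+s)$. The last term is at most $C\delta\|w\|_1$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{S43}

\begin{proof}
Fix a time at which $n-N_b$ and $p-P_b$ lie in $H^1_D$. We have $J-K=\nabla z-s\nabla v$, and $|J-K|^2\le s\omega$ by the Cauchy--Schwarz inequality. Expanding the square gives
\begin{equation}\label{square}
2\nabla v\cdot\nabla z\ge s|\nabla v|^2+\frac{|\nabla z|^2}{s}-\omega .
\end{equation}

\emph{The test function.} For a constant $\lambda>0$ to be chosen, define
\[
y:=\sgn(z)\,(|z|-M)_+,\qquad \ell:=\sgn(z)\Big(\log\frac{|z|}{M}\Big)_+,\qquad
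\psi:=w+\max\big\{-|w|,\min\{\lambda y,|w|\}\big\}.
\]
These functions belong to $H^1_D$, because $|z|\le M$ on $\Gamma_D$. We shall test \eqref{wv} with $\phi:=\ell+\psi$.

Put $A:=\{|z|>M\}$ and $B:=\{\lambda|y|<|w|\}$. On $B$ we have $\psi=w+\lambda y$, so $y\psi\ge-w^2/(4\lambda)$. Off $B$ we have $\psi=2w$ if $yw>0$ and $\psi=0$ otherwise, so $y\psi\ge0$. Since $|\psi-w|\le|w|$ and $|z-y|\le M$, we obtain
\begin{equation}\label{psi}
w\psi\ge0,\qquad|\psi|\le2|w|,\qquad z\psi\ge-\frac{w^2}{4\lambda}-2M|w| .
\end{equation}
The first two inequalities also hold for the traces. Sobolev functions that agree on a set have the same gradient a.e.\ on it. Hence
\[
\nabla\psi=\kappa\nabla w+\lambda\chi_{A\cap B}\nabla z,\qquad \nabla\ell=\chi_A\frac{\nabla z}{|z|},
\]
where $\kappa:=1+\chi_{\Om\setminus B}\sgn(yw)$ lies in $[0,2]$ and equals $1$ off $A$.

Let $X:=\chi_A|\nabla z|^2/(s|z|)$. We use \eqref{square}, the inequalities $s\ge|z|\ge1$ on $A$, and $2\nabla v\cdot\nabla w\ge|\nabla v|^2-|\nabla V_b|^2$. They yield
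\begin{equation}\label{grad}
\begin{aligned}
2\nabla v\cdot\nabla\ell&\ge\chi_A|\nabla v|^2+X-\omega,\\
2\nabla v\cdot\nabla\psi&\ge\chi_{\Om\setminus A}|\nabla v|^2-2|\nabla V_b|^2-\lambda\omega .
\end{aligned}
\end{equation}
The sum thus controls $|\nabla v|^2\ge\frac12|\nabla w|^2-|\nabla V_b|^2$ on all of $\Om$.

\emph{The estimate.} Since $bw\psi\ge0$ and $|\psi|\le2|w|$, equation \eqref{wv} gives
\begin{align*}
\int_\Om(\ve\nabla v\cdot\nabla\phi+z\phi)\,dx
&=\int_\Om D\phi\,dx+\int_\GN(g-bV_b)\phi\,dS-\int_\GN bw(\ell+\psi)\,dS\\
&\le C(1+|\nabla w|_2)(1+|\ell|_2+|\ell|_{2,\GN}).
\end{align*}
By \eqref{psi} and \eqref{grad}, the left-hand side is at least
\[
\frac\ve4|\nabla w|_2^2+\int_\Om\Big(\frac\ve2X+z\ell\Big)dx-\frac{|w|_2^2}{4\lambda}-2M|w|_1-\frac\ve2(1+\lambda)\cD-C .
\]
By the Poincar\'e inequality we can fix $\lambda$, depending only on the data, so that $|w|_2^2/(4\lambda)\le\frac\ve8|\nabla w|_2^2$. As $z\ell\ge0$, Young's inequality now gives
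\begin{equation}\label{almost}
\|w\|_1^2+\int_\Om(X+z\ell)\,dx\le C\big(1+\cD+|\ell|_2^2+|\ell|_{2,\GN}^2\big).
\end{equation}
Because $\ell^2\le|z|$, we have $|\nabla(\ell^2)|\le2\sqrt{sX}$. Applying \eqref{W11} to $\ell^2$, we find $|\ell|_2^2+|\ell|_{2,\GN}^2\le C|s|_1^{1/2}|X|_1^{1/2}$. We absorb $|X|_1$ into the left-hand side of \eqref{almost} and get
\begin{equation}\label{almost2}
\|w\|_1^2+\int_\Om z\ell\,dx\le C(1+\cD+|s|_1).
\end{equation}

\emph{Conclusion.} We have, pointwise,
\[
s\log(1+s)\le C\big(1+z\ell+R\log(np)\big).
\]
Only large $s$ needs checking. If $|z|\ge s/2$, then $z\ell\ge\frac s2\log\frac s{2M}$. Otherwise $np=(s^2-z^2)/4\ge3s^2/16$, and $R\log(np)\ge cs\log s$. Thus \eqref{almost2} gives $S\le C(1+\cD+|s|_1)$, and \eqref{super} absorbs the last term.
\end{proof}

\section{Estimates of the difference of solutions}\label{S5}

In this section and the next we assume $\delta\le1$, so that $\hat C$ depends only on the data. By Theorem \ref{thm1}, each solution satisfies
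\begin{equation}\label{bounds}
(2\hat C)^{-1}\le n,p\le2\hat C\quad\text{on }[\tau,\infty)\times\Om
\end{equation}
for all sufficiently large $\tau$. Whenever \eqref{bounds} holds, \eqref{wprime} gives $E+\|w\|_1\le C$ on $[\tau,\infty)$. Integrating \eqref{Eineq} then yields
\begin{equation}\label{intD}
\int_\tau^t\cD\,dt\le C+C\delta(t-\tau).
\end{equation}
We write $\|(n,p,v)\|:=|n|_2+|p|_2+\|v\|_1$.

\begin{pro}\label{contr}
There is $\delta_0\in(0,1]$, determined by the data, such that for $\delta<\delta_0$ any two solutions satisfying \eqref{bounds} obey
\[
\|(n_1,p_1,v_1)(t)-(n_2,p_2,v_2)(t)\|\le Ce^{-c(t-\tau)}\qquad(t\ge\tau).
\]
\end{pro}

The proof uses the following Caccioppoli-type inequality, which is essentially \cite[Lemma 5.3]{KS}.

\begin{lem}\label{cacc}
Let $\eta$ and $Q$ be as in Lemma \ref{std}(ii). Then $|f\nabla\eta|_2\le C|Q|_2|\nabla f|_2$ for every bounded $f\in H^1_D$.
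\end{lem}

\begin{proof}
Taking $\phi=f^2\eta$ and using $b\ge0$, we get
\[
\ve|f\nabla\eta|_2^2\le2\ve|\eta|_\infty|f\nabla\eta|_2|\nabla f|_2+|\eta|_\infty|Q|_2|f|_4^2 .
\]
Now use $|\eta|_\infty\le C|Q|_2$, $|f|_4\le C|\nabla f|_2$ and Young's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{contr}]
A subscript $i=1,2$ on $s,z,J,K,R,\cD$ refers to the $i$th solution. Put $\xi:=\log(n_1/n_2)$, $\zeta:=\log(p_1/p_2)$ and $\eta:=v_1-v_2$. These lie in $H^1_D$, and $\eta$ solves the equation of Lemma \ref{std}(ii) with $Q=z_2-z_1$. Define
\begin{align*}
H&:=\int_\Om\big(h(n_1|n_2)+h(p_1|p_2)\big)\,dx+\frac12a(\eta,\eta),\\
\cG&:=\int_\Om\big(n_1|\nabla(\xi-\eta)|^2+p_1|\nabla(\zeta+\eta)|^2\big)\,dx .
\end{align*}
By \eqref{bounds}, $H$ is comparable both to $|\xi|_2^2+|\zeta|_2^2+\|\eta\|_1^2$ and to the square of the norm to be estimated. Also $H(\tau)\le C$.

We first show that $\cG$ controls $H$. The inequality $h(x|y)\le(x-y)\log(x/y)$ and the identity $a(\eta,\eta)=\int_\Om(z_2-z_1)\eta\,dx$ give
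\[
H\le\int_\Om\big\{(n_1-n_2)(\xi-\eta)+(p_1-p_2)(\zeta+\eta)\big\}\,dx\le CH^{1/2}\cG^{1/2}.
\]
Hence $H\le C\cG$. Since $|\nabla\eta|_2^2\le CH$, it follows that
\begin{equation}\label{coerc}
H+|\nabla\xi|_2^2+|\nabla\zeta|_2^2\le C\cG .
\end{equation}

Next we differentiate $H$. By Lemma \ref{std}(iii) and the equation for $\eta$,
\[
H'=\langle n_1',\xi-\eta\rangle-\langle n_2',e^\xi-1-\eta\rangle+\langle p_1',\zeta+\eta\rangle-\langle p_2',e^\zeta-1+\eta\rangle .
\]
Insert \eqref{wnp} together with $J_1=n_1\nabla(\xi-\eta)+e^\xi J_2$ and $K_1=p_1\nabla(\zeta+\eta)+e^\zeta K_2$. This gives
\begin{equation}\label{Hid}
\begin{aligned}
H'+\cG={}&\int_\Om\big\{(e^\xi-1)J_2-(e^\zeta-1)K_2\big\}\cdot\nabla\eta\,dx\\
&+\int_\Om\big\{R_2(e^\xi+e^\zeta-2)-R_1(\xi+\zeta)\big\}\,dx .
\end{aligned}
\end{equation}
By \eqref{bounds}, we have $|J_2|_2^2+|K_2|_2^2+|R_2|_2^2\le C\cD_2$ and $|R_2|_2\le C$. Lemma \ref{cacc} with $f=\xi$ and $f=\zeta$, together with \eqref{coerc}, bounds the first integral by $C(\cD_2H\cG)^{1/2}$. For the second integral, write
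\[
R_1=c_R\frac{n_1p_1-n_2p_2}{s_1+2}+R_2\Big(1-\frac{s_1-s_2}{s_1+2}\Big).
\]
The first term has the sign of $\xi+\zeta$. So the integrand is at most
\[
R_2\Big\{e^\xi+e^\zeta-2-\xi-\zeta+\frac{s_1-s_2}{s_1+2}(\xi+\zeta)\Big\}\le C|R_2|(\xi^2+\zeta^2).
\]
As $|f|_4^2\le|f|_2^{1/2}|f|_6^{3/2}$, the second integral is at most $C|R_2|_2H^{1/4}\cG^{3/4}$.

Young's inequality and $|R_2|_2^4\le C\cD_2$ now turn \eqref{Hid} into $H'+\frac12\cG\le C\cD_2H$. By \eqref{coerc}, $H'\le(C\cD_2-c)H$. Gronwall's inequality and \eqref{intD} yield $H(t)\le Ce^{-(c-C\delta)(t-\tau)}$. It suffices to take $\delta_0=\min\{1,c/(2C)\}$.
\end{proof}

\section{Time-periodic solutions}\label{S6}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\delta_0$ be as in Proposition \ref{contr}. Take one solution $\mathbf u=(n,p,v)$ and a time $\tau$ for which \eqref{bounds} holds. The translates $\mathbf u_k(t)=(n_k,p_k,v_k)(t):=\mathbf u(t+kT_*)$ are also solutions. Proposition \ref{contr}, applied to $\mathbf u_1$ and $\mathbf u_0$, gives
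\[
\|\mathbf u_{k+1}(t)-\mathbf u_k(t)\|\le Ce^{-c(t+kT_*-\tau)}\qquad\text{if }t+kT_*\ge\tau .
\]
Hence $\mathbf u_k$ converges in this norm, locally uniformly on $\R$. The limit $\mathbf u_*=(n_*,p_*,v_*)$ is continuous, has period $T_*$, and satisfies \eqref{bounds} for every $\tau$.

We check that $\mathbf u_*$ is a solution. Let $I_0$ be a bounded interval and let $k$ be large. By \eqref{bounds} and \eqref{intD}, the currents $J_k,K_k$ are bounded in $L^2(I_0\times\Om)$ uniformly in $k$. So are $n_k\nabla v_k$ and $p_k\nabla v_k$. Therefore $n_k-N_b$ and $p_k-P_b$ are bounded in $L^2(I_0;H^1_D)$, and by \eqref{wnp} their time derivatives are bounded in $L^2(I_0;(H^1_D)^*)$. They thus converge weakly in these spaces. The nonlinear terms $n_k\nabla v_k$, $p_k\nabla v_k$ and $R(n_k,p_k)$ converge in $L^1(I_0\times\Om)$ to the corresponding terms for $\mathbf u_*$. Being bounded in $L^2$, they also converge weakly in $L^2$. We can therefore pass to the limit in \eqref{wnp} and \eqref{wv}.

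Every solution satisfies \eqref{bounds} for large $\tau$, so comparison with $\mathbf u_*$ by Proposition \ref{contr} proves \eqref{conv}. A time-periodic solution, of any period, satisfies \eqref{bounds} for all $\tau\in\R$. Letting $\tau\to-\infty$ in Proposition \ref{contr} shows that it equals $\mathbf u_*$.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{std}]
(i) Applying \eqref{W11} to $|f|^{2q}$ gives $|f|_{2q}^{2q}+|f|_{2q,\GN}^{2q}\le C|\nabla f|_2|f|_{4q-2}^{2q-1}$. Since $1<4q-2<6$, interpolation between $L^1$ and $L^6$ yields $|f|_2+|f|_{2q,\GN}\le C|\nabla f|_2^{1-1/\beta}|f|_1^{1/\beta}$ for some $\beta>1$. Square this and use Young's inequality.

(ii) Let $m(k)$ be the measure of $\{\eta>k\}$, where $k\ge0$. Testing with $(\eta-k)_+$ and using $b\ge0$ gives $|(\eta-k)_+|_6\le Nm(k)^{1/3}$ with $N=C|Q|_2$. Hence $m(l)\le N^6(l-k)^{-6}m(k)^2$ for $l>k$. By Stampacchia's lemma \cite[Chapter II, Lemma B.1]{KiS}, a nonnegative nonincreasing function with this property vanishes at $4Nm(0)^{1/6}$. The same argument applies to $-\eta$.

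(iii) Mollify $u$ in time. This preserves the box and the values on $\Gamma_D$, and the formula holds for the mollified function $u^j$. Locally in time, $(u_i^j)'\to u_i'$ strongly in $L^2((H^1_D)^*)$. The functions $\partial_i\Phi(u^j)$ are bounded in $L^2(H^1_D)$, and so converge weakly there to $\partial_i\Phi(u)$. Since also $u^j\to u$ in $C(L^2)$, the time-integrated formula passes to the limit.
\end{proof}

\begin{proof}[Existence of a solution for time-dependent $V_b$ and $g$]
For an integer $m\ge1$, freeze $V_b$ and $g$ on each step $[k/m,(k+1)/m)$, $k\ge0$, at their values at $k/m$. Starting from $(N_b,P_b)$, apply Proposition \ref{exist} on the steps in succession. The resulting densities are continuous in $L^2(\Om)$.

Define $E$ with the frozen data. Inside each step, \eqref{Eineq} and \eqref{massE} give $E'+\frac12\cD\le C\delta(1+E)$. Between steps, \eqref{ww} shows that $w$ jumps by at most $C\delta/m$ in $H^1_D$. Thus $1+E$ grows there by a factor of at most $1+C_\delta/m$. Hence $E$ and $\int\cD\,dt$ are bounded on bounded intervals, uniformly in $m$.

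The proof of Proposition \ref{moser} uses no continuity in time of $v$, $V_b$ or $g$. It therefore bounds $\log n$ and $\log p$ on $[1,T]\times\Om$ for each $T$, uniformly in $m$. As in Section \ref{S6}, the densities are then bounded in $L^2(1,T;H^1(\Om))$, and their derivatives in $L^2(1,T;(H^1_D)^*)$. Such a family is precompact in $L^2((1,T)\times\Om)$ by the Aubin--Lions lemma. Along a diagonal subsequence the densities converge there for every $T$, and $w$ converges in $L^2(1,T;H^1_D)$ by \eqref{ww}. We pass to the limit in the equations as in Section \ref{S6}. The limit densities are continuous in $L^2(\Om)$, so $w$ is continuous in $H^1_D$ by \eqref{ww}. This gives a solution on $I=(1,\infty)$.
\end{proof}

\end{document}
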